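# A short proof of the kinetic energy estimate for the time-dependent Hartree–Fock approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bach, Breteaux, Petrat, Pickl and Tzaneteas bounded the error of the time-dependent Hartree–Fock approximation for $N$ Coulomb fermions in terms of the Hartree–Fock kinetic energy alone. We give a short proof of their theorem, with better constants, for every real even pair potential with $|v(x)|\le|x|^{-1}$. One Cauchy–Schwarz estimate, which treats particles and holes alike, shows that the number of excitations satisfies an operator Riccati inequality. Taking a resolvent makes this inequality linear. A short additional argument improves the convergence rate from $N^{-1/6}$ to $N^{-1/2}$.

## 1. Setting and results

Let $\mathfrak H_k$ be the antisymmetric subspace of $L^2(\mathbb R^{3k})$. For a one-particle operator $A$, write $A_i$ for its action on $x_i$, and put $d\Gamma(A)=\sum_iA_i$. Inner products are linear in the second argument.

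Fix $N\ge1$ and consider on $\mathfrak H_N$ the Hamiltonian
$$
H=H_0+\lambda V,\qquad H_0=\nu+d\Gamma(h),\qquad V=\sum_{i<j}v_{ij},\qquad v_{ij}=v(x_i-x_j).
$$
Here $\nu\in\mathbb R$, $\lambda>0$, and $h=-\mu\Delta+w$, where $\mu>0$ and $w$ is an infinitesimal perturbation of the Laplacian. The potential $v$ is real, even and measurable, with $|v(x)|\le|x|^{-1}$. In particular, $v(x)=\pm|x|^{-1}$ is allowed. By Hardy's inequality and the Kato–Rellich theorem, $H$ is self-adjoint on $D(H_0)\subset H^1$.

Let $\Psi_0\in\mathfrak H_N$ be any unit vector and let $\Psi_t=e^{-itH}\Psi_0$. Its one-particle density matrix is defined by $\operatorname{Tr}\gamma(t)A=\langle\Psi_t,d\Gamma(A)\Psi_t\rangle$. Thus $0\le\gamma\le1$ and $\operatorname{Tr}\gamma=N$.

Let $\varphi_1(t),\dots,\varphi_N(t)$ be orthonormal solutions of the Hartree–Fock equations
$$
i\dot\varphi_j=(h+\lambda u)\varphi_j,\qquad
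u\psi=(v*\rho)\psi-\sum_k\big(v*(\bar\varphi_k\psi)\big)\varphi_k,\qquad
\rho=\sum_k|\varphi_k|^2 .
$$
For the projection $p=\sum_j|\varphi_j\rangle\langle\varphi_j|$, these equations read $i\dot p=[h+\lambda u,p]$. As in [1], solutions are continuous in $H^1$ and solve the equations in Duhamel form; see [4, 5] for the Cauchy problem. We assume
$$
K:=\sup_{t\ge0}\operatorname{Tr}[-\Delta p(t)]<\infty,
$$
and estimate the trace norm $\delta(t):=\|\gamma(t)-p(t)\|_1$.

### Previous results

The theorem in question is [1, Theorem 2.1]. For $v=\pm|x|^{-1}$ and $t\ge0$, it states that
$$
\frac{\delta(t)}N\le\sqrt8\,\sqrt{N^{2/3}\,\frac{\delta(0)}N\,e^{Ct}+N^{-1/3}\big(e^{Ct}-1\big)},
\qquad C=30\lambda\sqrt K N^{1/6}. \tag{1}
$$
It is also noted there that (1) extends to radial potentials with a suitably dominated Fefferman–de la Llave decomposition. All these potentials satisfy $|v(x)|\le|x|^{-1}$.

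I know of no other proof of (1) under these hypotheses. The closest results are the following.

- Fröhlich and Knowles [6] treated the Coulomb potential with $\lambda=1/N$.
- For $\lambda=N^{-2/3}$ and $K=O(N)$, Petrat and Pickl [11] obtained the rate $N^{-1/2}$ under additional regularity assumptions on the mean-field solution.
- In the same scaling, Petrat [10] obtained this rate assuming $\sum_j\|\nabla^4\varphi_j(0)\|^2=O(N)$, with a double exponential in time.

The later papers [13, 7] concern longer time scales. They require, respectively, commutator bounds on $p(t)$ and a $C^2$ potential.

### What is new

Put $\kappa=8\lambda\sqrt K N^{1/6}$.

**Theorem 1.** For all $t\ge0$,
$$
\delta(t)^2\le N^{5/3}\Big(6\,\delta(0)\,e^{\kappa t}+12\,(e^{\kappa t}-1)\Big).
$$

This implies (1) for every $N\ge1$. Indeed, (1) says that $\delta(t)^2\le8N^{5/3}(\delta(0)e^{Ct}+e^{Ct}-1)$, and we have $3\kappa\le C$ and $3(e^{\kappa t}-1)\le e^{3\kappa t}-1$.

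The main contribution is the proof of Theorem 1 in Section 2. It needs no decomposition of the potential and no correlation inequality, and no weight function appears in the many-body estimates. Section 4 compares it with the original proof and credits the ingredients.

The method also gives a better rate with no further assumptions, at the price of a larger constant in the exponent.

**Theorem 2.** For all $t\ge0$,
$$
\delta(t)^2\le108\,N\Big(4N^{2/3}\delta(0)\,e^{22\kappa t}+e^{22\kappa t}-1\Big).
$$
In particular, if $\gamma(0)=p(0)$, then $\delta(t)/N\le11\,e^{11\kappa t}N^{-1/2}$.

The factor $N^{2/3}$ in front of $\delta(0)$ remains, as in (1). It is absent in [10, 11] under their stronger regularity hypotheses.

## 2. Proof of Theorem 1

We use three classical inequalities on $\mathbb R^3$.

- **Hardy:** $\big\||\cdot-y|^{-1}\varphi\big\|\le2\|\nabla\varphi\|$.
- **Lieb–Thirring** [9]: $\int\rho^{5/3}\le\sum_j\|\nabla\varphi_j\|^2$ for orthonormal $\varphi_j$. We have dropped a constant larger than $1$ on the left.
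- **Hardy–Littlewood–Sobolev** [8, Theorem 4.3]: $\iint\rho(x)\rho(y)|x-y|^{-2}\,dx\,dy\le8\|\rho\|_{3/2}^2$. The sharp constant is $(4\pi^4)^{1/3}<8$.

Put $M=N^{1/3}$, $v_y=v(\cdot-y)$ and $U(y)=\int v_y^2\,\rho$. Hölder's inequality gives $\|\rho\|_{3/2}^2\le M\int\rho^{5/3}$. Hence
$$
U(y)\le4K,\qquad\int U\rho\le8KM. \tag{2}
$$

### Step 1. Particles and holes

Fix a time. Let $q=1-p$, and on every $\mathfrak H_k$ put
$$
\mathcal N=d\Gamma(q),\qquad X=\mathcal N+1 .
$$
For $\xi\in\mathfrak H_k$ and almost every $y$, define vectors in $\mathfrak H_{k-1}$ by
$$
b_y\xi=\sqrt k\,(q_1\xi)(y,\cdot),\qquad c_y\xi=\sqrt k\,(p_1\xi)(y,\cdot).
$$
Then $c_y$ is the usual annihilation operator $a(f_y)$ of the vector $f_y=\sum_j\overline{\varphi_j(y)}\,\varphi_j$. This vector satisfies $qf_y=0$ and $\|f_y\|^2=\rho(y)$.

Recall the standard relations $\{a(f),a^*(\psi)\}=\langle f,\psi\rangle$ and $[d\Gamma(A),a^*(\psi)]=a^*(A\psi)$. Together with $q_1\mathcal N=(1+\sum_{i\ge2}q_i)q_1$, they give
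$$
c_y^*c_y+c_yc_y^*=\rho(y),\qquad[X,c_y]=0,\qquad F(X)\,b_y=b_y\,F(\mathcal N) \tag{3}
$$
for every function $F$ on the nonnegative integers. In particular, $\|c_y\|^2\le\rho(y)$. Moreover,
$$
\int\|b_y\xi\|^2dy=\|\mathcal N^{1/2}\xi\|^2\quad(\xi\in\mathfrak H_k),\qquad
\int\|c_y^*\xi\|^2dy=\|\mathcal N^{1/2}\xi\|^2\quad(\xi\in\mathfrak H_N). \tag{4}
$$
The first identity is immediate. The second says that there are as many holes as excited particles: by (3), $\int c_yc_y^*\,dy=N-d\Gamma(p)$, which equals $\mathcal N$ on $\mathfrak H_N$.

Let $B_y=d\Gamma(qv_yp)$, which is bounded by Hardy's inequality. For $\xi,\eta\in\mathfrak H_k$, (3) gives
$$
\langle\eta,B_y\xi\rangle=\int v_y(x)\langle b_x\eta,c_x\xi\rangle\,dx
=\int v_y(x)\langle b_x\mathcal N^{-1/2}\eta,\;c_xX^{1/2}\xi\rangle\,dx,
$$
where $\mathcal N^{-1/2}:=0$ on $\ker\mathcal N$. Cauchy–Schwarz, (4) and $\|c_x\|^2\le\rho(x)$ yield, on every $\mathfrak H_k$,
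$$
\|B_y\xi\|^2\le U(y)\,\|X^{1/2}\xi\|^2. \tag{5}
$$

### Step 2. The time derivative

On $\mathfrak H_N$ put
$$
Z(t)=e^{itH}X(t)e^{-itH},\qquad T=\sum_{i\ne j}q_iv_{ij}p_i-d\Gamma(qup).
$$
By Hardy's inequality, $u$ and $v_{ij}p_i$ are bounded and norm continuous in $t$. Hence so is $T$. We claim that $Z$ is strongly $C^1$ and that
$$
\langle\Psi,\dot Z\Psi\rangle=2\lambda\operatorname{Im}\langle\Phi,T\Phi\rangle,
\qquad\Phi=e^{-itH}\Psi,\quad\Psi\in\mathfrak H_N. \tag{6}
$$

First let $\Psi\in D(H)$. The number $\langle\Psi,Z\Psi\rangle=\langle\Phi,X\Phi\rangle$ is unchanged if we replace $\Phi$ by $e^{itH_0}\Phi$ and $p$ by $e^{ith}pe^{-ith}$. These are differentiable in norm, with derivatives $-i\lambda e^{itH_0}V\Phi$ and $-i\lambda e^{ith}[u,p]e^{-ith}$. Therefore
$$
\frac d{dt}\langle\Phi,X\Phi\rangle
=2\lambda\sum_i\operatorname{Im}\big\langle q_i\Phi,(V-d\Gamma(u))\Phi\big\rangle
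=2\lambda\operatorname{Im}\langle\Phi,T\Phi\rangle .
$$
For the last equality, insert $p_i+q_i$ before the right-hand $\Phi$. The $q_i$ part is real, and in the $p_i$ part only operators acting on $x_i$ survive. After integration in $t$, the identity extends to all $\Psi$ by density. This proves the claim.

We now express $T$ through $B_y$. Using antisymmetry to take $j=1$, and writing $y=x_1$, we get
$$
\sum_{i\ne j}\langle\Phi,q_iv_{ij}p_i\Phi\rangle
=\int\big\langle(b_y+c_y)\Phi,\;B_y(b_y+c_y)\Phi\big\rangle\,dy. \tag{7}
$$
One of the four terms on the right is
$$
\int\langle c_y\Phi,B_yb_y\Phi\rangle\,dy=N(N-1)\langle p_1q_2\Phi,\,v_{12}\,q_1p_2\Phi\rangle .
$$
It is real, as one sees by exchanging $x_1$ and $x_2$.

For the mean field, note that $[B_y,c_y]=0$ and that $[B_y,c_y^*]=a^*(qv_yf_y)$ anticommutes with $c_y$. So by (3),
$$
\int\big(c_y^*B_yc_y+c_yB_yc_y^*\big)\,dy
=\int\big(\rho(y)B_y-a^*(qv_yf_y)\,a(f_y)\big)\,dy
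=d\Gamma(qup). \tag{8}
$$
The last equality is the definition of $u$, which reads $up=\int\big(\rho(y)v_yp-|v_yf_y\rangle\langle f_y|\big)\,dy$. These integrands have norm at most a constant times $\rho(y)$, so the integrals converge.

Subtracting the expectation of (8) from (7) gives
$$
\operatorname{Im}\langle\Phi,T\Phi\rangle=\operatorname{Im}\int\Big(
\langle b_y\Phi,B_yb_y\Phi\rangle-\langle c_y^*\Phi,B_yc_y^*\Phi\rangle+\langle b_y\Phi,B_yc_y\Phi\rangle\Big)\,dy. \tag{9}
$$

### Step 3. One estimate for all three terms

Up to sign, each term in (9) has the form $\int\langle d_y\Phi,B_ye_y\Phi\rangle\,dy$, with $d\in\{b,c^*\}$ and $e\in\{b,c^*,c\}$. By Cauchy–Schwarz, (4) and (5), its modulus is at most
$$
\|X^{1/2}\Phi\|\,\Big(\int U(y)\,\|X^{1/2}e_y\Phi\|^2\,dy\Big)^{1/2}.
$$
Move $X^{1/2}$ through $e_y$ using (3), and apply (2).

- For $e=b$ and $e=c^*$, the integral is at most $4K\|X\Phi\|^2$, by (4).
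- For $e=c$, it is at most $8KM\|X^{1/2}\Phi\|^2$, since $\|c_y\|^2\le\rho(y)$.

With $\alpha=\|X^{1/2}\Phi\|$ and $\beta=M^{-1/2}\|X\Phi\|$, we obtain
$$
|\operatorname{Im}\langle\Phi,T\Phi\rangle|\le\sqrt{KM}\,(4\alpha\beta+3\alpha^2)\le4\sqrt{KM}\,(\alpha^2+\beta^2).
$$
Since $\kappa=8\lambda\sqrt{KM}$, this and (6) give the operator Riccati inequality
$$
\pm\dot Z\le\frac\kappa M\,Z(Z+M). \tag{10}
$$

### Step 4. Linearization

Put
$$
Y=Z(Z+M)^{-1}=1-M(Z+M)^{-1}.
$$
By the resolvent identity, $\dot Y=M(Z+M)^{-1}\dot Z(Z+M)^{-1}$. Thus (10) becomes
$$
\pm\dot Y\le\kappa Y. \tag{11}
$$
It follows that $\langle\Psi_0,Y(t)\Psi_0\rangle\le e^{\kappa t}\langle\Psi_0,Y(0)\Psi_0\rangle$. Now
$$
(1+M)\,Y=e^{itH}\big(1+g(\mathcal N)\big)e^{-itH},\qquad g(n)=\frac{Mn}{n+1+M},
$$
and $n/(3N^{2/3})\le g(n)\le n$ for $0\le n\le N$. Hence $S(t):=\langle\Psi_t,\mathcal N(t)\Psi_t\rangle$ satisfies
$$
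S(t)\le3N^{2/3}\big(S(0)e^{\kappa t}+e^{\kappa t}-1\big). \tag{12}
$$

It remains to compare $S$ with $\delta$. We have $S=\operatorname{Tr}q\gamma=\operatorname{Tr}p(1-\gamma)$, and $\gamma-p=q\gamma-p(1-\gamma)$. Writing $\|\cdot\|_2$ for the Hilbert–Schmidt norm and using $0\le\gamma\le1$, we find
$$
2S=\operatorname{Tr}(q-p)(\gamma-p)\le\delta\le\|q\gamma^{1/2}\|_2\|\gamma^{1/2}\|_2+\|p\|_2\|p(1-\gamma)\|_2\le2\sqrt{NS}. \tag{13}
$$
Theorem 1 follows from (12) and (13). ∎

## 3. Proof of Theorem 2

We propagate $Y^3$ instead of $Y$. At a fixed time, write $\Psi_0=\sum_{n=0}^N\psi_n$ with $Z\psi_n=(n+1)\psi_n$. Then $Y\psi_n=\theta_n\psi_n$, where $\theta_n=(n+1)/(n+1+M)$.

Each summand of $T$ acts on at most two particles, so it changes $\mathcal N$ by at most two. By (6) and the formula for $\dot Y$, we therefore have $\langle\psi_m,\dot Y\psi_n\rangle=0$ when $|m-n|>2$.

When $|m-n|\le2$, we have $\frac13\le\theta_m/\theta_n\le3$, and hence $\theta_m^2+\theta_m\theta_n+\theta_n^2\le\frac{13}3\theta_m\theta_n$. Also, (11) says that $\|Y^{-1/2}\dot YY^{-1/2}\|\le\kappa$. Consequently,
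$$
\begin{aligned}
\frac d{dt}\langle\Psi_0,Y^3\Psi_0\rangle
&=\sum_{|m-n|\le2}(\theta_m^2+\theta_m\theta_n+\theta_n^2)\,\langle\psi_m,\dot Y\psi_n\rangle\\
&\le\frac{13}3\,\kappa\sum_{|m-n|\le2}\|Y^{3/2}\psi_m\|\,\|Y^{3/2}\psi_n\|
\;\le\;22\kappa\,\langle\Psi_0,Y^3\Psi_0\rangle .
\end{aligned}
$$
So $\langle\Psi_t,(1+g(\mathcal N))^3\Psi_t\rangle$ grows by at most a factor $e^{22\kappa t}$.

For $0\le n\le N$ we have $\frac13\min(n,M)\le g(n)\le\min(n,M)$. Since $M^3=N$, it follows for integers $n$ in this range that
$$
\frac n{27}\le(1+g(n))^3-1\le7N^{2/3}n .
$$
Therefore
$$
S(t)\le27\big(7N^{2/3}S(0)e^{22\kappa t}+e^{22\kappa t}-1\big),
$$
and (13) gives Theorem 2. ∎

## 4. Comparison with the original proof, and credit

Two observations account for most of the simplification.

**The hardest term is the mirror image of the easiest.** The three terms of (9) correspond to those called $\mathcal C$, $\mathcal A$ and $\mathcal B$ in [1], in that order. There, $\mathcal C$ takes a few lines, while the bounds on $\mathcal A$ are the key estimates of the paper. They use the Fefferman–de la Llave decomposition, a correlation inequality on each ball, and an optimized splitting into short and long range [1, §3.4]. In (9), $\mathcal A$ is simply $\mathcal C$ with holes in place of particles, so (4) gives it the same bound. The same estimate also covers $\mathcal B$.

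**A resolvent replaces the weight calculus.** The proof in [1] differentiates a piecewise linear function of $\mathcal N$. It then carries square roots of shifted differences of that function through every estimate [1, §§3.2–3.6]. Here the many-body estimate (10) has no weight. The weight enters afterwards, through the derivative of a resolvent.

In addition, the one-line bound (13) replaces the eigenvalue-counting argument of [1, §3.1].

The following ideas come from earlier work.

- Counting excitations and applying Grönwall's lemma goes back to [14, 12] for bosons and [3, 11] for fermions. Higher moments are propagated in [14, 3].
- Weights that saturate belong to Pickl's method; see [11]. The saturation scale $N^{1/3}$ and the bounds (2) are as in [1].
- Formula (9) is a form of the identities in [3, Proposition 3.3] and [11, Lemma 6.5]. The bound (5) is a version of [3, Lemma 3.1]. Both are proved in full above.
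- Ben Porat and Golse [2] wrote Pickl's bosonic estimate as an operator inequality.
- Linearizing a Riccati equation by a Möbius transformation is classical.

## References

1. V. Bach, S. Breteaux, S. Petrat, P. Pickl, T. Tzaneteas, *Kinetic energy estimates for the accuracy of the time-dependent Hartree–Fock approximation with Coulomb interaction*, J. Math. Pures Appl. 105 (2016), 1–30. arXiv:1403.1488.
2. I. Ben Porat, F. Golse, *Pickl's proof of the quantum mean-field limit and quantum Klimontovich solutions*, arXiv:2203.13373.
3. N. Benedikter, M. Porta, B. Schlein, *Mean-field evolution of fermionic systems*, Comm. Math. Phys. 331 (2014), 1087–1131. arXiv:1305.2768.
4. A. Bove, G. Da Prato, G. Fano, *On the Hartree–Fock time-dependent problem*, Comm. Math. Phys. 49 (1976), 25–33.
5. J. M. Chadam, R. T. Glassey, *Global existence of solutions to the Cauchy problem for time-dependent Hartree equations*, J. Math. Phys. 16 (1975), 1122–1130.
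6. J. Fröhlich, A. Knowles, *A microscopic derivation of the time-dependent Hartree–Fock equation with Coulomb two-body interaction*, J. Stat. Phys. 145 (2011), 23–50. arXiv:0810.4282.
7. D. V. Hoang, D. Mitrouskas, P. Pickl, *Derivation of the time-dependent Hartree equations for strongly interacting dense fermionic systems*, arXiv:2507.12390.
8. E. H. Lieb, M. Loss, *Analysis*, 2nd ed., American Mathematical Society, 2001.
9. E. H. Lieb, W. E. Thirring, *Bound for the kinetic energy of fermions which proves the stability of matter*, Phys. Rev. Lett. 35 (1975), 687–689.
10. S. Petrat, *Hartree corrections in a mean-field limit for fermions with Coulomb interaction*, arXiv:1609.04754.
11. S. Petrat, P. Pickl, *A new method and a new scaling for deriving fermionic mean-field dynamics*, arXiv:1409.0480.
12. P. Pickl, *A simple derivation of mean field limits for quantum systems*, Lett. Math. Phys. 97 (2011), 151–164. arXiv:0907.4464.
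13. M. Porta, S. Rademacher, C. Saffirio, B. Schlein, *Mean field evolution of fermions with Coulomb interaction*, arXiv:1608.05268.
14. I. Rodnianski, B. Schlein, *Quantum fluctuations and rate of convergence towards mean field dynamics*, Comm. Math. Phys. 291 (2009), 31–61.
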